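\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\Db}{\mathrm{D}^b}
\newcommand{\K}{\mathrm{K}_0}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cone}{Cone}

\begin{document}

\title[Gram matrices of exceptional sequences]{On the uniqueness of Gram matrices of full exceptional sequences}
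\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a smooth projective variety does not determine the Gram matrix of a full exceptional sequence up to mutations and signs. There are counterexamples in every dimension at least $4$, and one of them is a Fano sixfold. Hence the equality of Stokes and Gram matrices in Dubrovin's conjecture cannot hold for an arbitrary full exceptional sequence. The number of inequivalent Gram matrices is unbounded on Fano varieties. We also show that the transitivity conjecture of Bondal and Polishchuk remains false, already for a rational threefold, if all autoequivalences are allowed in addition to mutations.
\end{abstract}

\maketitle

\section{Introduction}\label{sIntroduction}

A full exceptional sequence $(E_1,\dots,E_N)$ on a smooth projective variety $X$ describes the derived category $\Db(X)$ by a finite amount of linear algebra. The coarsest part of this description is the \emph{Gram matrix} $(\chi(E_i,E_j))$, an upper triangular integer matrix with ones on the diagonal. This matrix is expected to carry a great deal of geometric information. For Fano varieties Dubrovin \cite{Dub98} conjectured that it is the Stokes matrix of quantum cohomology, and thus part of the data from which the Gromov-Witten invariants of genus zero can be reconstructed.

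Neither matrix is unique. The braid group acts on exceptional sequences by mutations and on Stokes matrices by analytic continuation, and the two actions are given by the same formulas. Up to signs, the Stokes matrices of $X$ lie in one orbit. Bondal and Polishchuk \cite{BP93} conjectured that, up to shifts, the full exceptional sequences form one orbit as well. This is true for del Pezzo surfaces \cite{KO94} and for the second Hirzebruch surface \cite{IOU21}.

The conjecture is now known to be false. Chang, Haiden and Schroll \cite{CHS25} disproved it for derived categories of graded gentle algebras, and Nordskova \cite{Nor26} found a weak Fano threefold with infinitely many orbits. Further geometric examples are due to Ouchi and Yoshida \cite{OY26}; theirs are obtained from autoequivalences that act trivially on the numerical Grothendieck group.

This leaves two weaker questions. Are any two full exceptional sequences on $X$ related by mutations and an autoequivalence? If not, are their Gram matrices at least related by mutations and sign changes? The second question is the one that matters for quantum cohomology, since a positive answer would allow one to use any full exceptional sequence in Dubrovin's conjecture. Krah \cite{Kra24} proved that the answer to it is positive for surfaces. Eliseev \cite{Eli26} found semiorthonormal bases of $\K(\IP^4)$ and $\K(\IP^6)$ with new Gram matrices, but showed that they do not come from exceptional objects. To our knowledge, both questions have remained open for varieties.

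We answer them in the negative.\smallskip

\noindent
\textbf{Theorem \ref{tMain}} \textit{There are a rational fourfold $X_4$ and a Fano sixfold $X_6$, each of which has two full exceptional sequences whose Gram matrices are not related by mutations and sign changes.}
\smallskip

The sixfold is a complete intersection of multidegrees $(1,1,0)$, $(0,1,1)$, $(0,1,1)$ in $\IP^1\times\IP^3\times\IP^5$. The first sequence on it consists of $24$ line bundles, and the second differs from the first in four terms. By taking products we obtain examples in all dimensions at least $4$, and Fano varieties with arbitrarily many classes of Gram matrices (Corollary \ref{cProducts}). The consequence for Stokes matrices is drawn in Corollary \ref{cStokes}. The first question has a negative answer already for a threefold (Theorem \ref{tThreefold}).

Section \ref{sSequences} contains the definitions and the standard results we use. In Section \ref{sIdea} we describe a parity invariant of Gram matrices and an operation on exceptional sequences that can change it. The varieties are constructed in Section \ref{sCounter}.

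Our results do not contradict the forms of Dubrovin's conjecture which ask for \emph{some} suitable sequence, such as Gamma conjecture II of \cite{GGI16}. They show that the choice of this sequence is an essential part of the conjecture, even at the level of matrices.

\section{Exceptional sequences and transitivity}\label{sSequences}

Varieties are smooth, connected and projective over $\IC$, and functors are $\IC$-linear. We often omit pull-backs of divisor classes from the notation.

\begin{definition}\label{dExceptional}
Objects $E_1,\dots,E_N$ of $\Db(X)$ form an \emph{exceptional sequence} $\fE$ if $\RHom(E_i,E_i)\simeq\IC$ for all $i$ and $\RHom(E_j,E_i)=0$ for $j>i$. The sequence is \emph{full} if it generates $\Db(X)$, and \emph{strong} if all $\RHom(E_i,E_j)$ are concentrated in degree $0$. Its \emph{Gram matrix} is $G(\fE)=(\chi(E_i,E_j))_{i,j}$.
\end{definition}

If $\fE$ is full, the classes $e_i=[E_i]$ form a basis of $\K(X)$. A \emph{mutation} is the operation
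\[
(E_i,E_{i+1})\longmapsto\bigl(\Cone(\RHom(E_i,E_{i+1})\otimes E_i\to E_{i+1}),\,E_i\bigr)
\]
on two neighbouring terms, or its inverse. It preserves full exceptional sequences and acts on their classes by
\begin{equation}\label{eMutation}
(e_i,e_{i+1})\longmapsto\bigl(e_{i+1}-\chi(e_i,e_{i+1})e_i,\ e_i\bigr).
\end{equation}

\begin{definition}\label{dEquivalent}
Two exceptional sequences are \emph{mutation equivalent} if they are related by mutations and shifts of individual terms. Two upper unitriangular matrices, regarded as matrices of bilinear forms, are \emph{equivalent} if they are related by base changes of the form \eqref{eMutation}, their inverses, and sign changes of basis vectors.
\end{definition}

\begin{definition}\label{dProperties}
Let $X$ have a full exceptional sequence. We say that $X$ satisfies \emph{weak transitivity} if for any two full exceptional sequences $\fE$, $\fE'$ there is an autoequivalence $\Phi$ of $\Db(X)$ such that $\fE'$ is mutation equivalent to $\Phi(\fE)$. We say that $X$ satisfies \emph{Gram uniqueness} if $G(\fE)$ and $G(\fE')$ are always equivalent.
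\end{definition}

Autoequivalences preserve $\chi$, so weak transitivity implies Gram uniqueness. An autoequivalence is called \emph{standard} if it is composed of the pull-back by an automorphism, the twist by a line bundle and a shift.

We shall use the following results of Orlov \cite{Orl92}. Let $V$ be a vector bundle of rank $r\ge2$ on a variety $B$. We write $\pi\colon\IP(V)\to B$ for the bundle of rank one quotients and $\cO(\xi)$ for the universal quotient. Then $R\pi_*\cO(k\xi)$ equals $\Sym^kV$ for $k\ge0$ and vanishes for $-r<k<0$, and
\begin{equation}\label{eCanonical}
-K_{\IP(V)}=r\xi-K_B-\det V .
\end{equation}
If $\fF_0,\dots,\fF_{r-1}$ are full exceptional sequences on $B$, then
\begin{equation}\label{eOrlov}
\bigl(\pi^*\fF_0,\ \pi^*\fF_1(\xi),\ \dots,\ \pi^*\fF_{r-1}((r-1)\xi)\bigr)
\end{equation}
is a full exceptional sequence on $\IP(V)$. Next, let $g$ be the blow-up of distinct points on a surface, with exceptional curves $D_1,\dots,D_k$, and let $\fF$ be a full exceptional sequence on the surface. Then
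\begin{equation}\label{eBlowup}
(\cO_{D_1}(-1),\dots,\cO_{D_k}(-1),g^*\fF)\quad\text{and}\quad(g^*\fF,\cO_{D_1},\dots,\cO_{D_k})
\end{equation}
are full exceptional sequences on the blow-up.

Finally we recall the connection with quantum cohomology. Suppose that the big quantum product of a Fano variety $X$ converges and is generically semisimple. It then defines a connected Frobenius manifold. To a semisimple point with distinct canonical coordinates, together with some discrete choices, one attaches an upper unitriangular Stokes matrix. All matrices obtained in this way are equivalent in the sense of Definition \ref{dEquivalent}, see \cite{Dub99}. The second part of Dubrovin's conjecture \cite{Dub98} identifies the Stokes matrix with the Gram matrix of a full exceptional sequence. Thus the conjecture can be independent of the choice of the sequence only if $X$ satisfies Gram uniqueness.

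\section{The idea behind the construction}\label{sIdea}

If the class of $V$ is divisible by $2$, the Gram matrix of \eqref{eOrlov} splits into blocks modulo $2$. Mutations respect such a splitting. We shall destroy it by applying an autoequivalence of a \emph{subcategory} generated by four terms, two from each side of the splitting.

Write $(x,y)=\chi(x,y)+\chi(y,x)$ for the symmetrized Euler form on $\K(X)$.

\begin{definition}\label{dGraph}
The \emph{odd graph} $\Gamma(\fE)$ of a full exceptional sequence $\fE$ has the terms of $\fE$ as vertices, and $E_i$ is joined to $E_j$ if $(e_i,e_j)$ is odd. We denote the number of its connected components by $c(\fE)$. For a component $I$, let $M_I\subset\K(X)/2$ be the span of the classes of its vertices.
\end{definition}

The next lemma is a version of a familiar fact about Coxeter diagrams.

\begin{lem}\label{lInvariant}
The decomposition $\K(X)/2=\bigoplus_IM_I$ is unchanged by mutations and shifts. The number $c(\fE)$ depends only on the equivalence class of $G(\fE)$.
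\end{lem}

\begin{proof}
Signs and the order of the basis vectors play no role. Apart from these, the base change \eqref{eMutation} or its inverse replaces one vector $e_j$ by $e_j-(e_i,e_j)e_i$. If $(e_i,e_j)$ is even, nothing changes modulo $2$. If it is odd, then $e_i$ and $e_j$ lie in the same component, so each $M_I$ is spanned by a subset of the new basis. As the $M_I$ are pairwise orthogonal, the new decomposition refines the old one. The same argument applies to the inverse base change, so the two agree. We have only used the bilinear form and the basis, which gives the second assertion.
\end{proof}

Congruence obstructions for exceptional bases on projective spaces were found by Polishchuk \cite{Pol11} and Eliseev \cite{Eli26}. The separation of even and odd relative degrees appears, for products with $\IP^1$, in the work of Lin and Zhang \cite{LZ26}. We need the following numerical form of it.

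\begin{lem}\label{lParity}
Let $V$ be a vector bundle of rank $r\geq 2$ on $B$ with $[V]\in2\K(B)$, and let $X=\IP(V)$. Let $K^+$ and $K^-$ be the sums of the groups $\pi^*\K(B)\cdot[\cO(i\xi)]$, $0\le i<r$, over even and odd $i$, respectively.
\begin{enumerate}
\item For $x\in K^+$ and $y\in K^-$, the number $(x,y)$ is even.
\item If $r=2$, the class of every line bundle on $X$ lies in $K^+$ or in $K^-$ modulo $2\K(X)$.
\end{enumerate}
\end{lem}

\begin{proof}
The assignment $[V]\mapsto\sum_k[\Sym^kV]t^k$ extends to a homomorphism from $\K(B)$ to the multiplicative group $1+t\K(B)[[t]]$. The series attached to our $V$ is therefore a square, and so $[\Sym^kV]\in2\K(B)$ for odd $k$. For $a,b\in\K(B)$ and $0\le i,j<r$, the number $\chi(\pi^*a(i\xi),\pi^*b(j\xi))$ is zero if $j<i$, and is $\chi(a,b\cdot[\Sym^{j-i}V])$ otherwise. This proves (1).

For $r=2$ the exact sequence
\[
0\to\pi^*(\det V)(-\xi)\to\pi^*V\to\cO(\xi)\to0
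\]
gives $[\cO(2\xi)]\equiv[\pi^*\det V]$ modulo $2\K(X)$. Every line bundle on $X$ has the form $\pi^*L(k\xi)$, and (2) follows.
\end{proof}

We now describe the subcategory. Let $\Lambda$ be the path algebra of the quiver
\[
1\ \underset{b_1}{\overset{a_1}{\rightrightarrows}}\ 2\ \underset{b_2}{\overset{a_2}{\rightrightarrows}}\ 3\ \underset{b_3}{\overset{a_3}{\rightrightarrows}}\ 4
\]
modulo the relations $a_{i+1}b_i=b_{i+1}a_i=0$. For $i<j$ exactly two paths from $i$ to $j$ survive, one made of $a$'s and one made of $b$'s. This is one of the gentle algebras studied in \cite{CHS25}, and the idea of leaving a braid orbit by a twist functor of such an algebra is taken from there. The analogue of $\Lambda$ with three vertices is Bondal's quiver, which Kuznetsov \cite{Kuz13} realized on a threefold.

\begin{definition}\label{dQuadruple}
A \emph{$\Lambda$-quadruple} is a strong exceptional sequence $(E_1,E_2,E_3,E_4)$ with morphisms $a_i,b_i\colon E_i\to E_{i+1}$ that identify $\mathrm{End}(\bigoplus E_i)$ with $\Lambda$.
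\end{definition}

\begin{lem}\label{lTwist}
The subcategory generated by a $\Lambda$-quadruple is also generated by an exceptional sequence $(E_1',E_2',E_3',E_4')$ with classes
\[
e_i'=e_i+s,\qquad\text{where } s=e_4-e_3+e_2-e_1 .
\]
\end{lem}

\begin{proof}
By \cite{Bon89} the subcategory is equivalent to the bounded derived category of finite dimensional right $\Lambda$-modules. The object $E_i$ corresponds to the projective module $P_i$ spanned by the paths ending at $i$. Let $S$ be the module which is one-dimensional at each vertex, with the $a_i$ acting invertibly and the $b_i$ by zero. The path bases show that
\begin{equation}\label{eResolution}
0\to P_1\xrightarrow{b_1}P_2\xrightarrow{a_2}P_3\xrightarrow{b_3}P_4\to S\to0
\end{equation}
is exact. Hence $[S]=s$, and $\RHom(S,S)$ is the complex
\[
\IC\xrightarrow{0}\IC\xrightarrow{\sim}\IC\xrightarrow{0}\IC ,
\]
whose cohomology is $\IC\oplus\IC[-3]$.

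The Serre functor is $\nu=\RHom_\Lambda(-,\Lambda)^\vee$. The left module $Q_i=\Hom_\Lambda(P_i,\Lambda)$ is spanned by the paths starting at $i$. By \eqref{eResolution}, $\RHom_\Lambda(S,\Lambda)$ is the complex
\[
Q_4\xrightarrow{b_3}Q_3\xrightarrow{a_2}Q_2\xrightarrow{b_1}Q_1
\]
in degrees $0,\dots,3$. It is exact except at $Q_1$, where the cokernel has as a basis the four paths starting at $1$ that contain no $b_i$. The dual of this cokernel is $S$. Thus $\nu S\simeq S[3]$, and $S$ is a spherical object.

By Seidel and Thomas \cite{ST01}, the twist
\[
T_S(M)=\Cone(\RHom(S,M)\otimes S\to M)
\]
in a spherical object is an autoequivalence. Put $E_i'=T_S(E_i)$. Since $\chi(S,P_i)=\chi(P_i,\nu S)=-1$, its class is $e_i+s$.
\end{proof}

\begin{prop}\label{pCriterion}
Let $X=\IP(V)$ be as in Lemma \ref{lParity}, and let $\fE$ be a sequence of the form \eqref{eOrlov}. Suppose that the last two terms $E_1,E_2$ of $\pi^*\fF_0$ and suitable shifts $E_3,E_4$ of the first two terms of $\pi^*\fF_1(\xi)$ form a $\Lambda$-quadruple. Let $\fE'$ be the full exceptional sequence obtained by replacing these four terms by $E_1',\dots,E_4'$.
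\begin{enumerate}
\item If $\pi^*\fF_0$ has a term $Z\neq E_1,E_2$ for which $\chi(Z,E_1)+\chi(Z,E_2)$ is odd, then $c(\fE')<c(\fE)$.
\item Suppose that $r=2$, that $E_1$ is a line bundle, and that $\Gamma(\fF_0)$ and $\Gamma(\fF_1)$ are connected. Then $\fE'$ is not mutation equivalent to $\Phi(\fE)$ for any standard autoequivalence $\Phi$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $e_1,e_2\in K^+$ and $e_3,e_4\in K^-$. Modulo $2$,
\begin{align*}
e_1'&\equiv e_2+(e_3+e_4),& e_2'&\equiv e_1+(e_3+e_4),\\
e_3'&\equiv e_4+(e_1+e_2),& e_4'&\equiv e_3+(e_1+e_2).
\end{align*}
Identify the vertices $E_1,E_2,E_3,E_4$ of $\Gamma(\fE)$ with the vertices $E_2',E_1',E_4',E_3'$ of $\Gamma(\fE')$, in this order, and every other vertex with itself.

We claim that every edge of $\Gamma(\fE)$ is then an edge of $\Gamma(\fE')$. There are no edges among $E_1,\dots,E_4$, since $\chi(E_i,E_j)=2$ for $i<j$. Let $z$ be the class of any other term. If $z\in K^+$, then by Lemma \ref{lParity} it is not joined to $E_3$ or $E_4$, and $(z,e_2')\equiv(z,e_1)$, $(z,e_1')\equiv(z,e_2)$. The case $z\in K^-$ is symmetric. This proves the claim.

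In the situation of (1), the vertices $Z$ and $E_3$ lie in different components of $\Gamma(\fE)$ by Lemma \ref{lParity}. But $([Z],e_4')\equiv([Z],e_1+e_2)$ is odd, so they are joined in $\Gamma(\fE')$. Hence $c(\fE')<c(\fE)$.

In the situation of (2), Lemma \ref{lParity} shows that $\fE$ has the following property: its odd graph has exactly two components, and the class of each line bundle lies in one of the two spaces $M_I$. A standard autoequivalence permutes the line bundles up to shift, so it preserves this property. By Lemma \ref{lInvariant}, so do mutations and shifts. If $\Gamma(\fE')$ has two components, then by the claim one contains $E_1',E_2'$ and the other contains $E_3',E_4'$. But the class of the line bundle $E_1$ is $e_1\equiv e_2'+e_3'+e_4'$, which lies in neither of the two spaces. Hence $\fE'$ does not have the property.
\end{proof}

It remains to find $\Lambda$-quadruples. They will come from a pencil on $B$ such that a twist of $V$ is acyclic on all members but two.

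\section{The counterexamples}\label{sCounter}

We use two Steiner bundles, the first of which is a Schwarzenberger bundle. For these bundles and the hyperplanes on which their cohomology jumps, compare \cite{DK93}. We check directly what we need.

\begin{notation}\label{nSteiner}
Let $U$ be a vector space with basis $x,y$. For $n=2,3$ put
\[
(A,W)=\begin{cases}(\Sym^2U,\ \Sym^3U)&\text{if }n=2,\\ (U\oplus U,\ \Sym^2U\oplus\Sym^2U)&\text{if }n=3.\end{cases}
\]
Thus $\dim A=n+1$ and $\dim W=2n$. The multiplication $\mu\colon A\otimes U\to W$ is surjective, and it is injective on $a\otimes U$ for each $a\ne0$. On the space $\IP^n$ of lines in $A$ it therefore defines a vector bundle $V_n$ of rank $2n-2$:
\begin{equation}\label{eSteiner}
0\to U\otimes\cO(-1)\to W\otimes\cO\to V_n\to0 .
\end{equation}
We have $[V_n]\in2\K(\IP^n)$ and $\det V_n=\cO(2)$.

Define $h_1,h_2\in A^\vee$ as follows. For $n=2$ they are the coefficients of $x^2$ and $y^2$. For $n=3$ they are the coefficient of $x$ in the first summand and that of $y$ in the second. Let
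\[
B_n=\{((u:v),[a])\mid uh_1(a)+vh_2(a)=0\}\subset\IP^1\times\IP^n
\]
be the blow-up of $\IP^n$ along $h_1=h_2=0$. Let $F$ and $H$ be the hyperplane classes of the two factors, and let $f\colon B_n\to\IP^1$ be the projection. Then $B_n=\IP(\cH^\vee)$, where
\[
\cH=\ker\bigl(uh_1+vh_2\colon A\otimes\cO\to\cO(1)\bigr)\simeq\cO^{n-1}\oplus\cO(-1).
\]
We write $p=(1:0)$ and $q=(0:1)$, and we denote all pull-backs of $V_n$ again by $V_n$.
\end{notation}

Since $Rf_*\cO(H)=\cH^\vee$, we have
\begin{equation}\label{eChi}
\chi(B_n,\cO(H+jF))=n(j+1)+1 .
\end{equation}
By \eqref{eOrlov}, the line bundles $\cO(iH+jF)$ with $1-n\le i\le0$ and $0\le j\le1$, ordered lexicographically, form a full exceptional sequence $\fB_n$ on $B_n$. It ends with $\cO,\cO(F)$, while its twist $\fB_n(-H)$ begins with $\cO(-nH),\cO(F-nH)$.

\begin{lem}\label{lJumping}
One has $Rf_*V_n(-nH)\simeq(\cO_p\oplus\cO_q)[1-n]$.
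\end{lem}

\begin{proof}
Relative duality gives
\[
Rf_*\cO(-nH)=\det\cH[1-n],\qquad Rf_*\cO(-(n+1)H)=\cH\otimes\det\cH[1-n].
\]
Under these identifications, multiplication by a linear form on $A$ induces the restriction of that form to $\cH$. By \eqref{eSteiner},
\[
Rf_*V_n(-nH)\simeq\Cone\bigl(\cH\otimes U\xrightarrow{\mu}W\otimes\cO\bigr)\otimes\det\cH[1-n].
\]
Let $R=\ker\mu$. The complexes $\cH\otimes U\to W\otimes\cO$ and $R\otimes\cO\to U\otimes\cO(1)$ are quasi-isomorphic, because both are quasi-isomorphic to
\[
A\otimes U\otimes\cO\longrightarrow(W\otimes\cO)\oplus(U\otimes\cO(1)).
\]
A basis of $R$ is given by
\begin{align*}
&x^2\otimes y-xy\otimes x,&&xy\otimes y-y^2\otimes x&&(n=2),\\
&(x,0)\otimes y-(y,0)\otimes x,&&(0,x)\otimes y-(0,y)\otimes x&&(n=3).
\end{align*}
In both cases $(uh_1+vh_2)\otimes\mathrm{id}_U$ sends these vectors to $uy$ and $-vx$. So $R\otimes\cO\to U\otimes\cO(1)$ is injective with cokernel $\cO_p\oplus\cO_q$.
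\end{proof}

\begin{prop}\label{pQuadruple}
Let $g\colon B\to B_n$ be a morphism of varieties with $Rg_*\cO_B=\cO_{B_n}$, and let $X=\IP(V_n)$ be the projective bundle over $B$. Then
\[
\bigl(\cO,\ \cO(F),\ \cO(\xi-nH)[n-1],\ \cO(\xi+F-nH)[n-1]\bigr)
\]
is a $\Lambda$-quadruple on $X$.
\end{prop}

\begin{proof}
Let $\varphi\colon X\to\IP^1$ be the composite map and put $L=\cO(\xi-nH)[n-1]$. Then $R\varphi_*\cO=\cO$. Moreover $R\varphi_*L^\vee=0$ because $R\pi_*\cO(-\xi)=0$, and $R\varphi_*L=\cO_p\oplus\cO_q$ by Lemma \ref{lJumping}. The projection formula gives
\begin{align*}
\RHom(\cO(iF),\cO(jF))=\RHom(L(iF),L(jF))&=R\Gamma(\IP^1,\cO(j-i)),\\
\RHom(\cO(iF),L(jF))&=R\Gamma(\IP^1,(\cO_p\oplus\cO_q)(j-i)),\\
\RHom(L(iF),\cO(jF))&=0 ,
\end{align*}
and compositions correspond to multiplication of sections. So the sequence is strong and exceptional.

Put $a_1=a_3=u$ and $b_1=b_3=v$, and let $a_2$ and $b_2$ be generators of $H^0(\cO_p)$ and $H^0(\cO_q)$. As $v$ vanishes at $p$ and $u$ vanishes at $q$, the relations of $\Lambda$ hold. As $u(p)\ne0$ and $v(q)\ne0$, the two surviving paths from $i$ to $j$ form a basis of $\Hom(E_i,E_j)$ for all $i<j$.
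\end{proof}

\begin{thm}\label{tMain}
There are a rational fourfold $X_4$ and a Fano sixfold $X_6$, each of which has two full exceptional sequences $\fE$, $\fE'$ with $c(\fE')<c(\fE)$. In particular, $G(\fE)$ and $G(\fE')$ are not equivalent.
\end{thm}

\begin{proof}
Let $X_6=\IP(V_3)$ over $B=B_3$. By \eqref{eSteiner} it is cut out of $B_3\times\IP^5\subset\IP^1\times\IP^3\times\IP^5$ by two equations of multidegree $(0,1,1)$, and $\xi$ is the hyperplane class of $\IP^5$. Since $-K_{B_3}=F+3H$, formula \eqref{eCanonical} gives $-K_{X_6}=F+H+4\xi$, which is ample. Take
\[
\fF_0=\fF_2=\fF_3=\fB_3,\qquad\fF_1=\fB_3(-H).
\]
By Proposition \ref{pQuadruple} we are in the situation of Proposition \ref{pCriterion}, with $E_1=\cO$ and $E_2=\cO(F)$. For the term $Z=\cO(-H)$, formula \eqref{eChi} gives
\[
\chi(Z,E_1)+\chi(Z,E_2)=4+7 .
\]
This is odd, so $c(\fE')<c(\fE)$.

For the fourfold let $g\colon B=\IP(\cO\oplus\cO(H))\to B_2$, with universal quotient $\cO(\eta)$, and let $X_4=\IP(V_2)$ over $B$. As a tower of projective bundles over $\IP^1$, it is rational. Take
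\[
\fF_0=\bigl(g^*\fB_2(-\eta),\ g^*\fB_2\bigr),\qquad\fF_1=\bigl(g^*\fB_2(-H),\ g^*\fB_2(\eta-H)\bigr).
\]
Propositions \ref{pQuadruple} and \ref{pCriterion} apply again. For $Z=\cO(-\eta)$ we use $Rg_*\cO(\eta)=\cO\oplus\cO(H)$ and \eqref{eChi} to get
\[
\chi(Z,E_1)+\chi(Z,E_2)=(1+3)+(2+5),
\]
which is odd as well. The last assertion follows from Lemma \ref{lInvariant}.
\end{proof}

\begin{cor}\label{cProducts}
Gram uniqueness fails for a rational variety of every dimension at least $4$, and for a Fano variety of every dimension at least $6$. The Gram matrices of full exceptional sequences on the Fano variety $(X_6)^m$ fall into at least $m+1$ equivalence classes.
\end{cor}

\begin{proof}
For full exceptional sequences $\fE$ on $X$ and $\fF$ on $Y$, the objects $E_i\boxtimes F_j$, ordered lexicographically, form a full exceptional sequence $\fE\boxtimes\fF$ with Gram matrix $G(\fE)\otimes G(\fF)$. If two vertices of its odd graph are joined, then in each factor they are equal or joined. Conversely, they are joined if they are equal in one factor and joined in the other. So the components are the products of components, and
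\[
c(\fE\boxtimes\fF)=c(\fE)\,c(\fF).
\]
The first assertion follows by considering $X_4\times\IP^k$ and $X_6\times\IP^k$. On $(X_6)^m$ we obtain the $m+1$ distinct values $c(\fE)^i\,c(\fE')^{m-i}$, $0\le i\le m$.
\end{proof}

\begin{cor}\label{cStokes}
The Fano variety $X_6$ has generically semisimple quantum cohomology, and it has a full exceptional sequence whose Gram matrix is not equivalent to any Stokes matrix of its quantum cohomology.
\end{cor}

\begin{proof}
The big quantum cohomology of a projective bundle is generically semisimple if that of the base is \cite{IK23}. The big quantum product of a Fano variety converges if its cohomology is generated by divisor classes \cite{Iri07}. Both results apply to $X_6$, which is a tower of projective bundles over $\IP^1$. As recalled in Section \ref{sSequences}, its Stokes matrices lie in one equivalence class. By Theorem \ref{tMain} this class cannot contain both $G(\fE)$ and $G(\fE')$.
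\end{proof}

\begin{remark}\label{rConventions}
In some conventions the Stokes matrix is compared with the inverse or the transpose of the Gram matrix. This does not affect Corollary \ref{cStokes}, because both operations preserve block decompositions modulo $2$, and hence the number $c$. The argument does not tell which of the two sequences fails.
\end{remark}

We turn to dimension three, where we have to control all autoequivalences. The surface $B_2$ is the blow-up of $\IP^2$ in $z_0=[xy]$. Let $g\colon B\to B_2$ be the blow-up of the two further points $z_1=[x^2]$ and $z_2=[y^2]$, and let $D_i\subset B$ be the curve over $z_i$. Then $F=H-D_0$. Put $X_3=\IP(V_2)$ over $B$.

\begin{lem}\label{lCurves}
Every irreducible curve $C\subset X_3$ satisfies $K_{X_3}.C\ne0$.
\end{lem}

\begin{proof}
By \eqref{eCanonical},
\begin{equation}\label{eThreefold}
-K_{X_3}=2\xi+H-D_0-D_1-D_2=(\xi-D_1)+(\xi-D_2)+F .
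\end{equation}
A point of $X_3$ consists of a point of $B$, with image $[a]\in\IP^2$, and a nonzero linear form $\lambda$ on $W=\Sym^3U$, up to scalars, with $\lambda(aU)=0$. The class $\xi$ is the pull-back of the hyperplane class under the map to $\IP^3$ given by $[\lambda]$.

For fixed $\lambda$, the equations $\lambda(ax)=\lambda(ay)=0$ define a point or a line in $\IP^2$. They define a line exactly when $\ker\lambda=w\Sym^2U$ for some $0\ne w\in U$, and this line is $\ell_w=\{[a]\mid w\text{ divides }a\}$. The line $\ell_x$ contains $z_0$ and $z_1$, the line $\ell_y$ contains $z_0$ and $z_2$, and the other lines $\ell_w$ contain none of the $z_i$. We distinguish three cases.

Suppose that $C$ maps to a point of $\IP^2$. Then $H.C=0$, $\xi.C\ge0$ and $D_i.C\le0$ for all $i$. Either $C$ is a fiber of $\pi$ and $\xi.C=1$, or $C$ maps onto some $D_i$ and $D_i.C<0$. Hence $-K_{X_3}.C>0$.

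Suppose that $C$ maps to a curve in $\IP^2$ and that $\xi.C=0$. Then $[\lambda]$ is constant on $C$, and $C$ maps isomorphically onto the strict transform of a line $\ell_w$. This line contains either none or two of the $z_i$, so $-K_{X_3}.C=\pm1$.

Suppose finally that $C$ maps to a curve in $\IP^2$ and that $\xi.C>0$. The sections $\lambda(x^3)$ and $\lambda(x^2y)$ of $\cO(\xi)$ vanish on $\pi^{-1}(D_1)$. Assume that both vanish on $C$. At a general point of $C$ the equations attached to $\lambda$ then have the two distinct solutions $[a]$ and $z_1$. This forces $\ker\lambda=x\Sym^2U$, which contradicts $\xi.C>0$. Therefore $(\xi-D_1).C\ge0$, and in the same way $(\xi-D_2).C\ge0$. Also $F.C\ge0$. If $K_{X_3}.C=0$, all three numbers vanish by \eqref{eThreefold}. Then $D_1.C=D_2.C=\xi.C>0$, so the image of $C$ in $\IP^2$ contains $z_1$ and $z_2$. Since $F.C=0$, this image is a line through $z_0$. But the three points are not collinear.
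\end{proof}

The following consequence is a well-known variant of the argument of Bondal and Orlov \cite{BO01}.

\begin{lem}\label{lStandard}
Every autoequivalence $\Phi$ of $\Db(X_3)$ is standard.
\end{lem}

\begin{proof}
Let $z\in X_3$ be a closed point. Since $\Phi$ commutes with the Serre functor, every cohomology sheaf $\mathcal{G}$ of $\Phi(\cO_z)$ satisfies $\mathcal{G}\otimes\omega_{X_3}\simeq\mathcal{G}$. Suppose that the support of $\mathcal{G}$ contains an irreducible curve $C$. Pulling $\mathcal{G}$ back to the normalization of $C$ and dividing by torsion, we get a nonzero vector bundle which is invariant under the twist by $\omega_{X_3}$. Comparing degrees gives $K_{X_3}.C=0$, contrary to Lemma \ref{lCurves}.

So $\Phi(\cO_z)$ has finite support. It has only scalar endomorphisms and no negative self-extensions, and is therefore a shift of the structure sheaf of a point \cite[Lem.\ 4.5]{Huy06}. An autoequivalence with this property for all $z$ is standard \cite[Thm.\ 5.14, Cor.\ 5.23, Cor.\ 6.14]{Huy06}.
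\end{proof}

\begin{thm}\label{tThreefold}
The rational threefold $X_3$ does not satisfy weak transitivity.
\end{thm}

\begin{proof}
By \eqref{eBlowup} we may take
\[
\fF_0=\bigl(\cO_{D_1}(-1),\cO_{D_2}(-1),g^*\fB_2\bigr),\qquad\fF_1=\bigl(g^*\fB_2(-H),\cO_{D_1},\cO_{D_2}\bigr).
\]
For every line bundle $L$ on $B_2$ and $i=1,2$ one has $\chi(\cO_{D_i}(-1),g^*L)=-1$ and $\chi(g^*L,\cO_{D_i})=1$. Hence $\Gamma(\fF_0)$ and $\Gamma(\fF_1)$ are connected. By Propositions \ref{pQuadruple} and \ref{pCriterion}(2), there are full exceptional sequences $\fE$, $\fE'$ on $X_3$ which are not related by mutations, shifts and standard autoequivalences. By Lemma \ref{lStandard} there are no other autoequivalences.
\end{proof}

Gram uniqueness holds for surfaces by \cite{Kra24} and fails from dimension four on by Corollary \ref{cProducts}. The proof of Theorem \ref{tThreefold} uses the classes of line bundles in addition to the Euler form, and we do not know whether Gram uniqueness holds for threefolds.

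\begin{thebibliography}{GGI16}

\bibitem[Bon89]{Bon89} A. Bondal, \emph{Representations of associative algebras and coherent sheaves}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{53} (1989), 25--44.

\bibitem[BO01]{BO01} A. Bondal and D. Orlov, \emph{Reconstruction of a variety from the derived category and groups of autoequivalences}, Compositio Math. \textbf{125} (2001), 327--344.

\bibitem[BP93]{BP93} A. Bondal and A. Polishchuk, \emph{Homological properties of associative algebras: the method of helices}, Izv. Ross. Akad. Nauk Ser. Mat. \textbf{57} (1993), no. 2, 3--50.

\bibitem[CHS25]{CHS25} W. Chang, F. Haiden and S. Schroll, \emph{Braid group actions on branched coverings and full exceptional sequences}, Adv. Math. (2025).

\bibitem[DK93]{DK93} I. Dolgachev and M. Kapranov, \emph{Arrangements of hyperplanes and vector bundles on $\IP^n$}, Duke Math. J. \textbf{71} (1993), 633--664.

\bibitem[Dub98]{Dub98} B. Dubrovin, \emph{Geometry and analytic theory of Frobenius manifolds}, Proceedings of the International Congress of Mathematicians (Berlin, 1998), Vol. II, 315--326.

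\bibitem[Dub99]{Dub99} B. Dubrovin, \emph{Painlev\'e transcendents in two-dimensional topological field theory}, in: The Painlev\'e property, Springer, 1999, 287--412.

\bibitem[Eli26]{Eli26} R. Eliseev, \emph{Nontransitivity of braid group actions on exceptional bases in $K_0(\IP^n)$ for $n=4,6$}, arXiv:2609.31413.

\bibitem[GGI16]{GGI16} S. Galkin, V. Golyshev and H. Iritani, \emph{Gamma classes and quantum cohomology of Fano manifolds: Gamma conjectures}, Duke Math. J. \textbf{165} (2016), 2005--2077.

\bibitem[Huy06]{Huy06} D. Huybrechts, \emph{Fourier-Mukai transforms in algebraic geometry}, Oxford University Press, 2006.

\bibitem[Iri07]{Iri07} H. Iritani, \emph{Convergence of quantum cohomology by quantum Lefschetz}, J. Reine Angew. Math. \textbf{610} (2007), 29--69.

\bibitem[IK23]{IK23} H. Iritani and Y. Koto, \emph{Quantum cohomology of projective bundles}, arXiv:2307.03696.

\bibitem[IOU21]{IOU21} A. Ishii, S. Okawa and H. Uehara, \emph{Exceptional collections on $\Sigma_2$}, arXiv:2107.03051.

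\bibitem[Kra24]{Kra24} J. Krah, \emph{Mutations of numerically exceptional collections on surfaces}, Math. Z. \textbf{307} (2024).

\bibitem[KO94]{KO94} S. Kuleshov and D. Orlov, \emph{Exceptional sheaves on del Pezzo surfaces}, Izv. Ross. Akad. Nauk Ser. Mat. \textbf{58} (1994), no. 3, 53--87.

\bibitem[Kuz13]{Kuz13} A. Kuznetsov, \emph{A simple counterexample to the Jordan-H\"older property for derived categories}, arXiv:1304.0903.

\bibitem[LZ26]{LZ26} X. Lin and S. Zhang, \emph{Functorial height and Orlov's rationality conjecture}, arXiv:2611.23707.

\bibitem[Nor26]{Nor26} A. Nordskova, \emph{Disconnected $\mathrm{Stab}(X)$ and infinitely many braid group orbits}, arXiv:2607.25391.

\bibitem[Orl92]{Orl92} D. Orlov, \emph{Projective bundles, monoidal transformations, and derived categories of coherent sheaves}, Izv. Ross. Akad. Nauk Ser. Mat. \textbf{56} (1992), 852--862.

\bibitem[OY26]{OY26} G. Ouchi and T. Yoshida, \emph{Disconnectedness of stability manifolds and their geometric loci, and separation of braid orbits of semiorthogonal decompositions}, arXiv:2610.41344.

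\bibitem[Pol11]{Pol11} A. Polishchuk, \emph{$K$-theoretic exceptional collections at roots of unity}, J. K-Theory \textbf{7} (2011), 169--201.

\bibitem[ST01]{ST01} P. Seidel and R. Thomas, \emph{Braid group actions on derived categories of coherent sheaves}, Duke Math. J. \textbf{108} (2001), 37--108.

\end{thebibliography}

\end{document}
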